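\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}
\title{Spherical polytopes with all hyperplane projections of norm almost two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large $n$ we construct a centrally symmetric, spherical and simplicial polytope in $\R^n$ such that, in the corresponding normed space, every hyperplane projection has norm at least $2-C(\log\log n)^2/\log n$. The constant $2$ is optimal, so Bohnenblust's bound $2-\frac2n$ is asymptotically attained by all hyperplanes of a single space. We also prove that for every $n\geq3$ there is an $n$-dimensional normed space in which all projections of rank between $2$ and $n-1$ have norm at least $1+c$, where $c>0$ is an absolute constant. This answers a question of Kobos. Finally, for the symmetric convex hull of $N\geq C^n$ random points of the sphere we show that, with high probability, the relative projection constant of every hyperplane exceeds $1$ by a quantity of the exact order $(\log N/N)^{2/(n-1)}$. For $N\geq C^{n^2}$ the same holds for all subspaces of dimension between $2$ and $n-1$.
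\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real normed space of finite dimension $n\geq3$. A \emph{projection} is a linear map $P:X\to X$ with $P^2=P$. It is a \emph{hyperplane projection} if its rank is $n-1$, and it is \emph{non-trivial} if its rank lies between $2$ and $n-1$. The \emph{relative projection constant} $\lambda(Y,X)$ of a subspace $Y$ is the least norm of a projection with the image $Y$.

Bosznay and Garay \cite{bosznay} showed that a generic $n$-dimensional space has no non-trivial projection of norm $1$, and they asked how far from $1$ the norms of all such projections can be. Following \cite{kobossph}, we write $\rho_n$ for the largest number such that, in some $n$-dimensional space, all non-trivial projections have norm at least $1+\rho_n$. The number $\rho_n^H$ is defined in the same way for hyperplane projections. The theorem of Bohnenblust \cite{bohnenblust} and the solution of the Gr\"unbaum conjecture \cite{chalmers,deregowska} give
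\begin{equation}
\label{upper}
\rho_n^H\leq1-\frac2n\qquad\text{and}\qquad\rho_n\leq\frac13.
\end{equation}

The known lower bounds are far smaller. Kobos proved in \cite{koboslp} that $\rho_n^H\geq\exp(-Cn^2\log n)$. In \cite{kobossph} he considered unit balls that are \emph{spherical polytopes}, that is, convex hulls of finite subsets of the Euclidean unit sphere. For simplicial polytopes whose vertices form a fine net, he bounded the norms of hyperplane projections from below in terms of determinants of vertices and of facet normals. For the symmetric convex hull of $N\geq n^{4n}$ random points this gave
\begin{equation}
\label{old}
\|P\|_X\geq1+c_nN^{-(2n^2+4n+6)}
\end{equation}
for all hyperplane projections, with probability at least $1-\frac3N$. Epperlein \cite{epperlein} later showed that $\rho_3\geq0.01$.

The strongest result in high dimensions that we know of is in the recent paper of Kobos \cite{kobosnew}, which builds on the work of Gleit and Lazar \cite{gleit} on spaces of matrices. It states that for every $m$ there is $c_m>1$ such that, for every $n\geq m+2$, some $n$-dimensional space has $\lambda(Y,X)\geq c_m$ for all proper subspaces $Y$ of codimension at most $m$. In particular $\inf_n\rho_n^H>0$. The constants come from a compactness argument and are not explicit. The spaces used there have non-trivial projections of norm $1$, and the paper ends with the question whether $\inf_n\rho_n>0$. The random spaces of Gluskin \cite{gluskin} and Szarek \cite{szarek} give large lower bounds when both the rank and the corank are proportional to $n$, but they do not settle this question.

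In this paper we determine the limit of $\rho_n^H$, answer the question about $\rho_n$, and replace \eqref{old} by an estimate of the correct order.

The Euclidean norm, and the norms of operators and multilinear forms with respect to it, are denoted by $\|\cdot\|$. The unit sphere of $\R^n$ is $\Sph_n$, and \emph{random points} are independent and uniformly distributed in $\Sph_n$. For a normed space $X=(\R^n,\|\cdot\|_X)$ we use $\|\cdot\|_X$ also for the operator norm, and we identify functionals with vectors by means of the scalar product. Our main result is the following.

\begin{theorem}[Optimal lower bound for spherical polytopes]
\label{main}
There is an absolute constant $C$ with the following property. Let $0<\varepsilon\leq\frac12$, let $m$ be a positive integer, and let
$$n\geq\left(\frac m\varepsilon\right)^{C\varepsilon^{-1}\log(1/\varepsilon)}.$$
Then there is a centrally symmetric, spherical and simplicial polytope $K\subseteq\R^n$ such that, in the space $X$ with the unit ball $K$, every linear operator $T:X\to X$ of rank at most $m$ satisfies
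\begin{equation}
\label{daugavet}
\|I+T\|_X\geq(1-\varepsilon)\left(1+\|T\|_X\right).
\end{equation}
In particular, every projection $P\neq I$ whose image has codimension at most $m$ satisfies $\|P\|_X\geq2-2\varepsilon$.
\end{theorem}

The last statement follows by taking $T=P-I$, since $\|P-I\|_X\geq1$. For $m=1$ we obtain, with an absolute constant $C'$ and for all large $n$,
\begin{equation}
\label{rate}
1-C'\frac{(\log\log n)^2}{\log n}\leq\rho_n^H\leq1-\frac2n,\qquad\text{so that}\qquad\lim_{n\to\infty}\rho_n^H=1.
\end{equation}
Thus in high dimensions all the constants $c_m$ of \cite{kobosnew} can be replaced by $2-o(1)$, even when $m=n^{o(1)}$ grows with $n$, and $2$ cannot be replaced by a larger number.

Inequality \eqref{daugavet} is an approximate form of the Daugavet equation $\|I+T\|=1+\|T\|$. That equation holds for all finite-rank operators on $C[0,1]$ and $L_1[0,1]$ (see \cite{werner}), but it fails for some rank-one operator in every finite-dimensional space. Infinite-dimensional examples can be built by repeatedly adjoining new directions, as Kadets and Werner \cite{kadets} did, following Bourgain and Rosenthal. The difficulty here is to make such a process close up in finitely many dimensions. We do this with the $\mathbb{Z}/2$-homology cover of a graph of large girth. These covers and their embeddings into Hamming cubes come from the work of Arzhantseva, Guentner and \v{S}pakula \cite{ags} and of Ostrovskii \cite{ostrovskii} on metric embeddings. We then take the convex hull of many random rotations of the resulting configuration, in the spirit of Gluskin's polytopes.

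Our second result gives a positive answer to the question from \cite{kobosnew}. Together with \eqref{upper}, it determines $\rho_n$ up to an absolute factor.

\begin{theorem}[Lower bound for all non-trivial projections]
\label{all}
There is an absolute constant $c>0$ such that for every $n\geq3$ there is an $n$-dimensional normed space $X$ in which every non-trivial projection satisfies $\|P\|_X\geq1+c$.
\end{theorem}

The norm in Theorem \ref{all} is a perturbation of the Euclidean norm by a Gaussian polynomial of degree six, of the kind familiar from spherical spin glass models. As in \cite{szarek}, the proof compares a small ball probability with the size of a net in the Grassmann manifold.

The third result concerns the random polytopes of \cite{kobossph}. There, \eqref{old} was accompanied by the upper bound $1+2N^{-1/(2(n-1))}$, and the true order was left open.

\begin{theorem}[Sharp bounds for random spherical polytopes]
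\label{random}
Let $2\leq k\leq n-1$ and $N\geq C_0^{\,n^2/k}$, where $C_0=2^{104}$. Let $x_1,\ldots,x_N\in\Sph_n$ be random points and let $X$ be the space with the unit ball $\conv\{\pm x_1,\ldots,\pm x_N\}$. Then, with probability at least $1-2N^{-3}$, every subspace $Y$ with $k\leq\dim Y\leq n-1$ satisfies
$$1+10^{-4}\left(\frac{\log N}N\right)^{\frac2{n-1}}\leq\lambda(Y,X)\leq1+256\left(\frac{\log N}N\right)^{\frac2{n-1}}.$$
\end{theorem}

For hyperplanes it is enough that $N\geq C_0^{3n/2}$, which covers all but finitely many of the pairs $(n,N)$ allowed in \eqref{old}. For $N\geq C_0^{n^2/2}$ the theorem applies to all non-trivial projections.

The three theorems are proved independently of each other in Sections \ref{secmain}, \ref{secall} and \ref{secrandom}. Section \ref{secconcl} contains some remarks and the questions that remain open. We shall use several times the standard fact that a subset of the unit ball of a $d$-dimensional normed space contains a $t$-net of itself with at most $(1+2/t)^d$ elements.

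\section{Proof of the optimal bound for hyperplane projections}
\label{secmain}

We need three lemmas. The first one gives a finite subset of a Hamming cube that looks like a regular tree around each of its points. For finite sets $A,B$ we write $d(A,B)=\#(A\sd B)$.

\begin{lemma}
\label{tree}
Let $k\geq3$ and $L\geq1$ be integers. There are a set $E$ with $\#E\leq k^{2L+1}$ and a non-empty family $\mathcal V$ of subsets of $E$ with the following property. For every $A\in\mathcal V$ there are $e_1,\ldots,e_k\in E$ such that the sets $A_i=A\sd\{e_i\}$ belong to $\mathcal V$, and the families
$$\mathcal B_i=\{B\in\mathcal V\ :\ e_i\in A\sd B,\ d(A,B)\leq L\}$$
satisfy
\begin{equation}
\label{additive}
d(B,B')=d(A,B)+d(A,B')\qquad\text{for }B\in\mathcal B_i,\ B'\in\mathcal B_j,\ i\neq j.
\end{equation}
In particular, $A_i\in\mathcal B_i$ and the families $\mathcal B_1,\ldots,\mathcal B_k$ are pairwise disjoint.
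\end{lemma}

\emph{Proof.} By a theorem of Erd\H{o}s and Sachs \cite{erdos}, for $k,g\geq3$ there is a $k$-regular graph of girth at least $g$ with at most $4\sum_{t=1}^{g-2}(k-1)^t\leq4k^{g-2}$ vertices. Take such a graph for $g=2L+1$, and let $E$ be its set of edges. Then $\#E\leq2k^{g-1}\leq k^{2L+1}$.

For $A\subseteq E$, let $\partial A$ be the set of vertices that meet an odd number of edges of $A$. Note that $\partial(A\sd B)=\partial A\sd\partial B$. Fix a vertex $o$, and let $\mathcal V$ consist of all $A$ such that $\partial A=\{o\}\sd\{v\}$ for some vertex $v=v(A)$. The empty set belongs to $\mathcal V$. Given $A\in\mathcal V$, let $e_1,\ldots,e_k$ be the edges at $v(A)$. Then $A_i\in\mathcal V$, and $v(A_i)$ is the other end of $e_i$.

Let $B\in\mathcal B_i$. The set $A\sd B$ is non-empty and has at most $L$ edges, so it is a forest. Its set of vertices of odd degree is $\{v(A)\}\sd\{v(B)\}$. Hence it has at most two leaves, and so it is a path from $v(A)$ to $v(B)$. The first edge of this path is $e_i$. If $B'\in\mathcal B_j$ with $j\neq i$, then $A\sd B$ and $A\sd B'$ are paths that leave $v(A)$ along different edges. Their union has at most $2L$ edges and therefore contains no cycle. It follows that the two paths have no common edge, which is \eqref{additive}. \qed

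The next lemma is a sampling argument of the Johnson--Lindenstrauss type.

\begin{lemma}
\label{vectors}
Let $E$ be a non-empty finite set, let $0<\theta,\eta<1$, and let $n\geq5\eta^{-2}\#E$. Then there are vectors $y_A\in\Sph_n$, indexed by the subsets $A\subseteq E$, such that
\begin{equation}
\label{kernel}
\left|\langle y_A,y_B\rangle-\theta^{d(A,B)}\right|\leq\eta\qquad\text{for all }A,B\subseteq E.
\end{equation}
\end{lemma}

\emph{Proof.} Let $S_1,\ldots,S_n$ be independent random subsets of $E$, each containing every element independently with probability $\frac{1-\theta}2$. Let the $j$-th coordinate of $y_A$ be $n^{-1/2}(-1)^{\#(S_j\cap A)}$. Then $\langle y_A,y_B\rangle$ is the average of $n$ independent signs with the mean $\theta^{d(A,B)}$. By Hoeffding's inequality, \eqref{kernel} fails with probability at most $4^{\#E}\cdot2e^{-n\eta^2/2}<1$. \qed

\begin{lemma}
\label{rotations}
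There is an absolute constant $C_1$ with the following property. Let $0<\sigma<1$, let $Z\subseteq\Sph_n$ be a non-empty finite set, and let $n\geq C_1\sigma^{-4}(1+\log\#Z)$. Then there are orthogonal maps $U_1,\ldots,U_M$ of $\R^n$ such that
\begin{enumerate}[(i)]
\item $|\langle U_sz,U_tz'\rangle|\leq\sigma$ for all $z,z'\in Z$ and $s\neq t$,
\item $\conv\{\pm U_tz\ :\ z\in Z,\ 1\leq t\leq M\}$ contains $\frac\sigma{20}\Sph_n$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Let $\xi$ be the first coordinate of a random point of $\Sph_n$. It is well known that $\Prob(|\xi|>\sigma)\leq2e^{-n\sigma^2/2}$. The density of $\xi$ on $[-1,1]$ is $\gamma_n(1-u^2)^{(n-3)/2}$, where necessarily $\gamma_n\geq\frac12$. Integrating over $\frac\sigma{10}\leq|u|\leq\frac\sigma5$, we get
$$\Prob\left(|\xi|\geq\frac\sigma{10}\right)\geq\frac\sigma{10}\left(1-\frac{\sigma^2}{25}\right)^{n/2}\geq\frac\sigma{10}e^{-n\sigma^2/25}.$$

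Put $M=\lceil e^{n\sigma^2/10}\rceil$, and choose the maps $U_t$ independently according to the Haar measure. Condition (i) fails with probability at most $8(\#Z)^2e^{-3n\sigma^2/10}$, which is less than $\frac12$ if $C_1$ is large.

Now fix $z_0\in Z$ and a $\frac\sigma{20}$-net in $\Sph_n$ with at most $(41/\sigma)^n$ points. The probability that some point $h$ of the net has $|\langle h,U_tz_0\rangle|<\frac\sigma{10}$ for all $t$ is at most
$$\left(\frac{41}\sigma\right)^n\exp\left(-\frac\sigma{10}e^{3n\sigma^2/50}\right).$$
Since $\sigma\geq n^{-1/4}$ and $n\geq C_1$, this is also less than $\frac12$ if $C_1$ is large. Outside this event, $\max_t|\langle h,U_tz_0\rangle|\geq\frac\sigma{20}$ for every $h\in\Sph_n$, which implies (ii). \qed

\medskip

\emph{Proof of Theorem \ref{main}.}

We fix the parameters
$$\delta=\frac\varepsilon{15},\qquad\theta=1-\delta,\qquad\sigma=\delta^2,\qquad R=\frac{20}\sigma,\qquad\tau=\frac\delta m,\qquad\eta=\frac{\tau^2}{8R^2},$$
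$$k=\left\lfloor\frac{m+2}\eta\right\rfloor+1,\qquad L=\left\lceil\frac1\delta\log\frac1\delta\right\rceil.$$
Note that $\theta^L\leq\delta$ and $\eta\leq\delta^2$. Let $E$ and $\mathcal V$ be given by Lemma \ref{tree}. The numbers $k$, $\eta^{-1}$ and $\sigma^{-1}$ are bounded by a fixed power of $m/\varepsilon$, and $\log\#\mathcal V\leq\#E\leq k^{2L+1}$. Hence, if the constant $C$ in the theorem is large enough, we may apply Lemma \ref{vectors}, and then Lemma \ref{rotations} to the set $Z=\{y_B:B\in\mathcal V\}$.

We call the vectors $U_ty_B$, for $B\in\mathcal V$ and $1\leq t\leq M$, the \emph{generators}. Let $K$ be their symmetric convex hull, and let $X$ be the space with the unit ball $K$. The norm $\|f\|_{X^*}$ is the maximum of $|\langle f,p\rangle|$ over all generators $p$. By part (ii) of Lemma \ref{rotations},
\begin{equation}
\label{euclid}
\|f\|\leq R\|f\|_{X^*}\qquad\text{for all }f\in\R^n.
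\end{equation}

Let $T\neq0$ be an operator of rank at most $m$. Its norm is attained at some generator $U_ty_A$. After rotating the whole configuration, we may assume that $U_t=I$. Put
$$x=\frac{Ty_A}{\|T\|_X},$$
so that $\|x\|_X=1$, and choose $h$ with $\|h\|_{X^*}=\langle h,x\rangle=1$. Using an Auerbach basis of the image of $T$, we can write
\begin{equation}
\label{auerbach}
T=\|T\|_X\sum_{j=1}^m\langle f_j,\cdot\,\rangle w_j,\qquad\text{where }\|f_j\|_{X^*}\leq1\text{ and }\|w_j\|_X\leq1.
\end{equation}
Let $e_i$, $A_i$ and $\mathcal B_i$ be associated with $A$ as in Lemma \ref{tree}. For $B\in\mathcal V$ we define
$$a_B=y_B-\theta^{d(A,B)}y_A.$$
We say that an index $i$ is \emph{bad} for a functional $f$ if $|\langle f,a_B\rangle|>\tau$ for some $B\in\mathcal B_i$.

\textbf{Claim 1.} If $\|f\|_{X^*}\leq1$, then at most $\eta^{-1}$ indices are bad for $f$.

Let $B\in\mathcal B_i$ and $B'\in\mathcal B_j$, where $i\neq j$. Expand $\langle a_B,a_{B'}\rangle$ into four terms and apply \eqref{kernel} to each of them. By \eqref{additive}, all four main terms have the absolute value $\theta^{d(A,B)+d(A,B')}$, and they cancel. Thus $|\langle a_B,a_{B'}\rangle|\leq4\eta$. Also $\|a_B\|\leq2$.

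Suppose that there are $b\geq1$ bad indices. For each of them choose a vector $\pm a_B$ on which $f$ exceeds $\tau$, and let $a$ be the sum of these $b$ vectors. By \eqref{euclid},
$$8\eta R^2b^2=\tau^2b^2\leq\langle f,a\rangle^2\leq R^2\|a\|^2\leq R^2(4b+4\eta b^2).$$
This gives $b\leq\eta^{-1}$ and proves Claim 1.

Write $x$ as a linear combination of the generators, with coefficients whose absolute values sum to at most $1$. Let $\lambda_B$ be the coefficient of $y_B$. The families $\mathcal B_i$ are disjoint, so at most $\delta^{-1}\leq\eta^{-1}$ indices $i$ violate the inequality
\begin{equation}
\label{light}
\sum_{B\in\mathcal B_i}|\lambda_B|\leq\delta.
\end{equation}
Since $k>(m+2)\eta^{-1}$, Claim 1 allows us to fix an index $i$ that satisfies \eqref{light} and is not bad for any of $h,f_1,\ldots,f_m$. We put
$$z=y_{A_i},\qquad u=\frac\theta{1-\theta^2}\,(z-\theta y_A).$$
We have $z-\theta y_A=a_{A_i}$ and $A_i\in\mathcal B_i$. Therefore \eqref{auerbach} gives
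\begin{equation}
\label{image}
\big\|Tz-\theta\|T\|_X\,x\big\|_X=\|Ta_{A_i}\|_X\leq m\tau\|T\|_X=\delta\|T\|_X.
\end{equation}

\textbf{Claim 2.} For $B\in\mathcal B_i$ we have $|\langle u,y_B\rangle-\theta^{d(A,B)}|\leq\delta$. Every other generator $p$ satisfies $|\langle u,p\rangle|\leq2\delta$.

Observe that $\frac\theta{1-\theta^2}\leq\frac1{2\delta}$. If $p=U_sy_B$ with $s\neq t$, then part (i) of Lemma \ref{rotations} gives $|\langle u,p\rangle|\leq\sigma/\delta=\delta$. For $p=y_B$, inequality \eqref{kernel} shows that $\langle u,y_B\rangle$ differs by at most $\eta/\delta\leq\delta$ from
$$\frac\theta{1-\theta^2}\left(\theta^{d(A_i,B)}-\theta^{d(A,B)+1}\right)=
\begin{cases}
\theta^{d(A,B)}&\text{if }e_i\in A\sd B,\\
0&\text{if }e_i\notin A\sd B.
\end{cases}$$
Here we used that $d(A_i,B)$ equals $d(A,B)-1$ in the first case and $d(A,B)+1$ in the second. Finally, if $e_i\in A\sd B$ but $B\notin\mathcal B_i$, then $\theta^{d(A,B)}\leq\theta^L\leq\delta$. This proves Claim 2.

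We now modify $h$ so that it almost norms both $x$ and $z$. Let
$$g=h+\mu u,\qquad\text{where }\mu=1-\langle h,y_A\rangle\in[0,2].$$
For $B\in\mathcal B_i$ we have the identity
$$\langle g,y_B\rangle-\theta^{d(A,B)}=\langle h,a_B\rangle+\mu\left(\langle u,y_B\rangle-\theta^{d(A,B)}\right).$$
The right-hand side is at most $3\delta$ in absolute value, by Claim 2 and because $i$ is not bad for $h$. On every other generator $p$, Claim 2 gives $|\langle g,p\rangle|\leq1+4\delta$. Hence
$$\|g\|_{X^*}\leq1+4\delta\qquad\text{and}\qquad\langle g,z\rangle\geq\theta-3\delta=1-4\delta.$$
Moreover, \eqref{light} and Claim 2 yield $|\langle u,x\rangle|\leq\delta(1+\delta)+2\delta\leq4\delta$, so that $\langle g,x\rangle\geq1-8\delta$. Combining these estimates with \eqref{image}, we obtain
\begin{align*}
\|I+T\|_X\geq\|z+Tz\|_X&\geq\frac{(1-4\delta)+\theta(1-8\delta)\|T\|_X}{1+4\delta}-\delta\|T\|_X\\
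&\geq(1-14\delta)(1+\|T\|_X).
\end{align*}

It remains to make $K$ simplicial. A generic small perturbation of the generators within $\Sph_n$ has this effect. It changes all operator norms by a factor arbitrarily close to $1$, uniformly over all operators. Since $14\delta<\varepsilon$, inequality \eqref{daugavet} holds for the perturbed polytope. \qed

\section{Proof of the lower bound for all non-trivial projections}
\label{secall}

In this section real multilinear forms, including the scalar product, are extended to $\mathbb C^n$ by complex multilinearity. An exponent denotes a repeated argument, so that $H(\zeta^4,y,v)=H(\zeta,\zeta,\zeta,\zeta,y,v)$. The orthogonal projection onto $Y$ is denoted by $P_Y$.

We use the following theorem of Szarek \cite{szareknets} (see also \cite{pajor}). There is an absolute constant $C_2$ such that, for $0<\kappa<1$, the set of $k$-dimensional subspaces of $\R^n$, with the metric $\|P_Y-P_{Y'}\|$, has a $\kappa$-net with at most $(C_2/\kappa)^{k(n-k)}$ elements.

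\begin{lemma}
\label{form}
There is an absolute constant $0<\kappa<1$ such that for every $n\geq3$ there is a symmetric $6$-linear form $H$ on $\R^n$ with $\|H\|\leq14$ and the following property. For every subspace $Y$ with $2\leq\dim Y\leq n-1$ there are orthonormal vectors $a,b\in Y$ and unit vectors $y\in Y$, $v\in Y^\perp$ such that
$$|H(\zeta^4,y,v)|\geq\kappa,\qquad\text{where }\zeta=a+ib.$$
\end{lemma}

\emph{Proof.} Let $\Gamma$ be a standard Gaussian vector in $(\R^n)^{\otimes6}$. We write $x_1x_2\cdots x_6$ for the orthogonal projection of $x_1\otimes\cdots\otimes x_6$ onto the symmetric tensors, and we define
$$H(x_1,\ldots,x_6)=n^{-1/2}\langle\Gamma,x_1x_2\cdots x_6\rangle.$$
On unit vectors this is a centred Gaussian variable of variance at most $\frac1n$. Take a $\frac1{12}$-net in $\Sph_n$ with at most $25^n$ points. The norm $\|H\|$ is at most twice the maximum of $|H|$ over the $6$-tuples from this net. Hence
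\begin{equation}
\label{normH}
\Prob(\|H\|>14)\leq2\cdot25^{6n}e^{-49n/2}<\frac12.
\end{equation}

Fix a subspace $Y_0$ of dimension $k$, where $2\leq k\leq n-1$, and put $l=n-k$. Fix orthonormal bases $e_1,\ldots,e_k$ of $Y_0$ and $v_1,\ldots,v_l$ of $Y_0^\perp$, and let $\zeta_0=e_1+ie_2$. For $t>0$, let $\mathcal E(Y_0,t)$ be the event that $|H(\zeta_0^4,y,v)|\leq t$ for all unit vectors $y\in Y_0$ and $v\in Y_0^\perp$. We shall show that
\begin{equation}
\label{smallball}
\Prob(\mathcal E(Y_0,t))\leq(C_3t^2)^{kl}
\end{equation}
with an absolute constant $C_3$.

Let $\xi\in\R^{2kl}$ be the Gaussian vector formed by the real and imaginary parts of the numbers $H(\zeta_0^4,e_j,v_p)$. Its covariance matrix is $\frac1n$ times the Gram matrix of the real and imaginary parts of the tensors $\zeta_0^4e_jv_p$. We regard symmetric tensors as polynomials in the basis vectors. Different monomials are then orthogonal, and the norm of a monomial depends only on its exponents.

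For each $p$, put the four real tensors with $j\in\{1,2\}$ into one group, and for each $j\geq3$ put the two real tensors with this $j$ into one group. Different groups involve different monomials. Therefore the Gram matrix is block diagonal, and its blocks are copies of one $4\times4$ matrix and one $2\times2$ matrix, which do not depend on $n$ or $Y_0$. Both matrices are invertible, because the complex span of a group contains the linearly independent polynomials
$$\zeta_0^5v_p,\quad\zeta_0^4\bar\zeta_0v_p,\quad\zeta_0\bar\zeta_0^4v_p,\quad\bar\zeta_0^5v_p,\qquad\text{respectively}\qquad\zeta_0^4e_jv_p,\quad\bar\zeta_0^4e_jv_p.$$
Thus all eigenvalues of the covariance matrix are at least $c_0/n$, where $c_0>0$ is absolute. It follows that the density of $\xi$ is at most $(n/(2\pi c_0))^{kl}$.

On the event $\mathcal E(Y_0,t)$, the two real $k\times l$ matrices that make up $\xi$ have operator norm at most $t$. Hence
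$$\|\xi\|^2\leq2t^2\min\{k,l\}\leq\frac{4t^2kl}n.$$
A ball of radius $\rho$ in $\R^{2q}$ has volume $(\pi\rho^2)^q/q!\leq(\pi e\rho^2/q)^q$. Taking $q=kl$, we obtain \eqref{smallball} with $C_3=2e/c_0$.

Now let $t=3000\kappa$, and for each $k$ take a $\kappa$-net of $k$-dimensional subspaces as in Szarek's theorem. The probability that $\mathcal E(Y_0,t)$ occurs for some $Y_0$ in one of these nets is at most
$$\sum_{k=2}^{n-1}\left(3000^2C_2C_3\kappa\right)^{k(n-k)}.$$
This is less than $\frac12$ if $\kappa$ is a sufficiently small absolute constant. By \eqref{normH}, we can fix $H$ with $\|H\|\leq14$ for which none of these events occurs.

Let $Y$ be any subspace with $2\leq\dim Y\leq n-1$, and choose $Y_0$ in the net with $\|P_Y-P_{Y_0}\|\leq\kappa$. There are unit vectors $y_0\in Y_0$ and $v_0\in Y_0^\perp$ with $|H(\zeta_0^4,y_0,v_0)|>t$. Rotating through the principal angles between the two subspaces gives an orthogonal map $U$ with $UY_0=Y$ and $\|U-I\|\leq2\kappa$. Expanding $\zeta_0^4$ into $16$ terms, we get
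$$\left|H((U\zeta_0)^4,Uy_0,Uv_0)-H(\zeta_0^4,y_0,v_0)\right|\leq16\cdot6\cdot14\cdot2\kappa\leq t-\kappa.$$
So the vectors $a=Ue_1$, $b=Ue_2$, $y=Uy_0$ and $v=Uv_0$ have the required property. \qed

\medskip

\emph{Proof of Theorem \ref{all}.}

Let $H$ and $\kappa$ be as in Lemma \ref{form}, and put $\tau=10^{-5}\kappa$. Let $S$ be the symmetric $6$-linear form with $S(x^6)=\|x\|^6$. Explicitly, $S(x_1,\ldots,x_6)$ is the average, over the $15$ partitions of the arguments into pairs, of the product of the three scalar products. Define
$$\Phi=S+\tau H,\qquad F(x)=\Phi(x^6)=\|x\|^6+\tau H(x^6).$$
Then $\|\Phi\|\leq1.1$ and $F(x)\geq0.9\|x\|^6$. The second derivative of $F$ at $x$ in a unit direction is at least $(6-30\cdot14\tau)\|x\|^4\geq0$, so $F$ is convex. Since $F$ is also even and homogeneous of degree $6$, the formula $\|x\|_X=F(x)^{1/6}$ defines a norm.

We shall prove the theorem with $c=\tau^4$. Suppose that $P$ is a non-trivial projection with the image $Y$ and with $\|P\|_X\leq1+\tau^4$. Let $y\in Y$ and $w\in\ker P$ be Euclidean unit vectors, and let $|s|\leq1$. As $P(y+sw)=y$, we have
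$$F(y+sw)\geq(1+\tau^4)^{-6}F(y)\geq F(y)-7\tau^4.$$
On the other hand, the binomial expansion gives
$$F(y+sw)\leq F(y)+6s\Phi(y^5,w)+63s^2.$$
Taking $s=\pm\tau^2$, we obtain
\begin{equation}
\label{gradient}
|\Phi(y^5,w)|\leq12\tau^2.
\end{equation}
By the polarization inequality for $5$-linear forms, whose constant is $5^5/5!$, it follows that
\begin{equation}
\label{polar}
|\Phi(y_1,\ldots,y_5,w)|\leq313\tau^2\|w\|
\end{equation}
for all $y_1,\ldots,y_5\in Y\cap\Sph_n$ and $w\in\ker P$.

For a unit vector $y$ we have $S(y^5,w)=\langle y,w\rangle$. Thus \eqref{gradient} also shows that $\|P_Yw\|\leq15\tau\|w\|$ for every $w\in\ker P$.

Now take $\zeta$, $y$ and $v$ as in Lemma \ref{form}, and let $w=v-Pv\in\ker P$. Then $P_Yw=-Pv$, so $\|Pv\|\leq15\tau(1+\|Pv\|)$. Hence $\|Pv\|\leq30\tau$ and $\|w\|\leq2$. Every partition of the arguments $\zeta,\zeta,\zeta,\zeta,y,w$ into pairs contains a pair $(\zeta,\zeta)$, and $\langle\zeta,\zeta\rangle=0$. Therefore $S(\zeta^4,y,w)=0$, and \eqref{polar} gives
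$$\tau|H(\zeta^4,y,w)|=|\Phi(\zeta^4,y,w)|\leq16\cdot313\cdot2\tau^2.$$
Consequently,
$$\kappa\leq|H(\zeta^4,y,v)|\leq|H(\zeta^4,y,w)|+16\cdot14\,\|Pv\|\leq2\cdot10^4\tau=\frac\kappa5.$$
This contradiction completes the proof. \qed

\section{Random spherical polytopes}
\label{secrandom}

The lower bound in Theorem \ref{random} comes from a deterministic criterion, which takes the place of the determinant conditions of \cite{kobossph}. A vertex of a polytope is called \emph{$s$-isolated} if its Euclidean distance from every other vertex is at least $s$. Let $e_1,\ldots,e_n$ be the canonical basis. For $2\leq k\leq n-1$ and $0<s\leq1$ we define
$$\Sigma(k,s)=\left\{\sqrt{1-\frac{s^2}{16}}\;y+\frac s4e_n\ :\ y\in\Sph_n\cap\lin\{e_1,\ldots,e_k\},\ \langle y,e_1\rangle\geq\frac12\right\}\subseteq\Sph_n.$$

\begin{lemma}
\label{criterion}
Let the unit ball of $X$ be a centrally symmetric spherical polytope. Suppose that for every orthogonal map $U$ some $s$-isolated vertex lies within distance $\frac s{16}$ of the set $U\Sigma(k,s)$. Then every projection $P$ of rank between $k$ and $n-1$ satisfies $\|P\|_X\geq1+\frac{s^2}{30}$.
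\end{lemma}

\emph{Proof.} Let $Y$ be the image of $P$, let $Q$ be the orthogonal projection onto $Y^\perp$, and put $\beta=\|PQ\|$. There are unit vectors $v\in Y^\perp$ and $a\in Y$ with $PQv=\beta a$. Choose an orthogonal map $U$ with $Ue_1=a$, $Ue_2,\ldots,Ue_k\in Y$ and $Ue_n=v$. Let $x$ be an $s$-isolated vertex within distance $\frac s{16}$ of $U\Sigma(k,s)$. Then
$$Qx=\frac s4v+e\quad\text{with}\quad\|e\|\leq\frac s{16},\qquad\text{and}\qquad\langle x,a\rangle\geq\frac14.$$
In particular, $\frac{3s}{16}\leq\|Qx\|\leq\frac{5s}{16}$, and
$$\langle x,PQx\rangle=\frac s4\beta\langle x,a\rangle+\langle x,PQe\rangle\geq\frac{s\beta}{16}-\frac{s\beta}{16}=0.$$
Consider $w=x-Px=Qx-PQx$. Since $PQx\in Y$, we have $\|w\|\geq\|Qx\|$, and by the last inequality $\langle x,w\rangle\leq\|Qx\|^2$. Hence
\begin{equation}
\label{gain}
\frac s2\|w\|-\langle x,w\rangle\geq\|Qx\|\left(\frac s2-\|Qx\|\right)\geq\frac{15s^2}{256}.
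\end{equation}

Let $g=x-\frac s2\cdot\frac w{\|w\|}$. Every vertex $x'\neq x$ lies on $\Sph_n$ and satisfies $\|x'-x\|\geq s$, so
$$\langle g,x'-x\rangle\leq-\frac12\|x'-x\|^2+\frac s2\|x'-x\|\leq0.$$
Therefore $\|g\|_{X^*}=\langle g,x\rangle\leq\frac32$. By \eqref{gain} we conclude that
$$\|P\|_X\geq\frac{\langle g,Px\rangle}{\langle g,x\rangle}=1+\frac{\frac s2\|w\|-\langle x,w\rangle}{\langle g,x\rangle}\geq1+\frac{s^2}{30}.$$
\qed

For $p\in\Sph_d$, let $C(p,t)=\{x\in\Sph_d:\|x-p\|\leq t\}$, and let $\nu$ be the uniform probability measure on $\Sph_d$. For $d\geq2$ and $0<t\leq1$ we have the standard estimates
\begin{equation}
\label{caps}
\left(\frac t4\right)^{d-1}\leq\nu(C(p,t))\leq t^{d-1}.
\end{equation}
The lower bound follows by projecting the cap onto $p^\perp$. The upper bound follows from the monotonicity of the surface area of convex bodies.

\medskip

\emph{Proof of Theorem \ref{random}.}

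Put $r=(\log N/N)^{1/(n-1)}$. Since $N\geq C_0^n$ and $\log N\leq\sqrt N$, we have $N^{-1/2}\leq r\leq2^{-52}$.

We begin with the upper bound, which refines the argument in the last section of \cite{kobossph}. By \eqref{caps}, a maximal $8r$-separated subset of $\Sph_n$ has at most $r^{-(n-1)}\leq N$ points. Each cap of radius $8r$ has measure at least $(2r)^{n-1}\geq4\log N/N$. Hence, with probability at least $1-N^{-3}$, every cap of radius $8r$ centred in this subset contains one of the points $x_i$. In that case the points form a $16r$-net, so $\max_i\langle h,x_i\rangle\geq1-128r^2$ for every $h\in\Sph_n$. This means that the unit ball of $X$ contains $(1-128r^2)\Sph_n$. Every orthogonal projection then has norm at most $(1-128r^2)^{-1}\leq1+256r^2$ in $X$.

For the lower bound let $s=r/16$. Since $s^2/30\geq10^{-4}r^2$, it is enough to show that the assumption of Lemma \ref{criterion} fails with probability at most $N^{-3}$.

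By \eqref{caps}, a maximal $4s$-separated subset of the cap $C(e_1,1)\subseteq\Sph_k$ has at least $(16s)^{-(k-1)}$ points. It gives $3s$-separated points $p_1,\ldots,p_J\in\Sigma(k,s)$, where
$$J\geq r^{-(k-1)}\geq N^{\frac{k-1}{2(n-1)}}\geq N^{\frac k{4n}}.$$
Fix an orthogonal map $U$. The first coordinate of each $p_j$ is at least $\frac38$, so the sets
$$D_j=C\left(Up_j,\tfrac54s\right)\cup C\left(-Up_j,\tfrac54s\right)$$
are pairwise disjoint. We call an index $j$ \emph{successful} if $D_j$ contains exactly one of the random points and this point lies in $C(Up_j,\frac s{32})$. Such a point is an $s$-isolated vertex of the unit ball of $X$.

Suppose for a moment that the number of random points is an independent Poisson variable with the mean $N$. Then the indices are successful independently of each other. By \eqref{caps} and the equality $Nr^{n-1}=\log N$, each of them is successful with probability
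$$q\geq N\left(\frac s{128}\right)^{n-1}\exp\left(-2N\left(\frac{5s}4\right)^{n-1}\right)\geq2^{-11n}N^{-\frac1{4n}}\log N.$$
Here we used that $2(5/64)^{n-1}\leq\frac1{4n}$. Since $k\geq2$ and $N\geq2^{104n^2/k}$, we get
$$Jq\geq2^{-11n}N^{\frac k{8n}}\log N\geq4^n\log N.$$
So in the Poisson model no index is successful with probability at most $N^{-4^n}$. The Poisson variable takes the value $N$ with probability at least $\frac1{e\sqrt N}\geq\frac1N$. Conditioning on this value, we see that in the original model no index is successful with probability at most $N^{1-4^n}$.

The orthogonal group has an $\frac s{32}$-net in the operator norm with at most $(1+64/s)^{n^2}\leq N^{n^2}$ elements. Thus, outside an event of probability at most $N^{n^2+1-4^n}\leq N^{-3}$, there is a successful index for every element of this net. Then for every orthogonal map $U$ some $s$-isolated vertex lies within distance $\frac s{16}$ of one of the points $Up_j$. This is the assumption of Lemma \ref{criterion}, and the proof is complete. \qed

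\section{Concluding remarks}
\label{secconcl}

Different spaces are needed for Theorems \ref{main} and \ref{all}, for the following reason.

\begin{remark}
Suppose that all hyperplane projections in $X$ have norm at least $2-\varepsilon$, where $\varepsilon<\frac12$. Choose $x$ and $f$ with $\|x\|_X=\|f\|_{X^*}=\langle f,x\rangle=1$. There is $z$ with $\|z\|_X=1$, $\langle f,z\rangle\geq0$ and $\|z-\langle f,z\rangle x\|_X\geq2-\varepsilon$. Then $\langle f,z\rangle\geq1-\varepsilon$, and so $\|z\pm x\|_X\geq2-2\varepsilon$. By a lemma from \cite[Section 3]{kobosmax}, the plane spanned by $x$ and $z$ has relative projection constant at most $(1-2\varepsilon)^{-1}$. Hence a space that is almost extremal for $\rho_n^H$ in high dimension always has a projection of rank two with norm close to $1$.
\end{remark}

\begin{remark}
Theorem \ref{random} gives an explicit bound that holds in every dimension. Taking $k=n-1$ and $N=2^{156n}$, we get $\rho_n^H\geq2^{-482}$ for all $n\geq3$. We have made no attempt to optimize numerical constants, and our results do not improve the bound of \cite{epperlein} for $n=3$.
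\end{remark}

\begin{remark}
We have not determined the rate of convergence in \eqref{rate}. The logarithm comes from Lemma \ref{tree}, which uses a graph of girth about $\varepsilon^{-1}\log(1/\varepsilon)$ and hence of size exponential in $1/\varepsilon$. We do not know whether $1-\rho_n^H$ is bounded by a negative power of $n$.
\end{remark}

\begin{remark}
The best constant in Theorem \ref{all} also remains unknown. Dvoretzky's theorem, together with the value $\frac4\pi$ of the absolute projection constant of the Euclidean plane \cite{grunbaum}, shows that $\limsup_n\rho_n\leq\frac4\pi-1$. We do not know whether the sequence $\rho_n$ converges.
\end{remark}

\end{document}
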